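\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\title{The Zak phase of a chain of subwavelength resonator dimers\\ from two electrostatic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammari, Davies, Hiltunen and Yu showed that a dilute chain of high-contrast resonator dimers in $\R^3$ has Zak phase $0$ or $\pi$, according to which of its two spacings is the smaller. We give a short, self-contained proof. Two real potentials, one for a cell with grounded walls and one for a cell with insulating walls, control the capacitance matrix on the whole Brillouin zone at once. The theorem then reduces to the sign of one alternating series. The same inequality gives the band gap and band inversion. For mirror-symmetric dimers, such as pairs of spheres, it holds without diluteness.
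\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35J05, 35P15, 31B15.

\section{Introduction}

An inclusion whose material contrasts strongly with its surroundings, such as an air bubble in water, resonates at wavelengths far larger than its own size. A chain of such resonators with alternating spacings $d$ and $d'$ is a classical-wave counterpart of the Su--Schrieffer--Heeger model \cite{SSH}. Its topology is recorded by the Zak phase \cite{Zak}, which guides the design of interfaces carrying robust localized modes. In three dimensions the resonators interact at long range, so this phase cannot be read off from a nearest-neighbour model.

Ammari, Davies, Hiltunen and Yu \cite[Theorem 3.14]{ADHY} showed that, for small resonators and high contrast, both subwavelength bands have Zak phase $0$ if $d<d'$ and $\pi$ if $d>d'$; see also the survey \cite{survey}. Their proof follows the off-diagonal capacitance coefficient $C_{12}^\alpha$ around the Brillouin zone. It expands the inverse of the quasiperiodic single layer potential and uses Lerch's transcendent to locate the zeros of $\operatorname{Im}C_{12}^\alpha$. It then treats $\alpha=0$ separately and proves monotonicity in $d$ at the edge of the zone. The approximation of the Bloch modes and the quantization of the phase are taken from the literature.

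We replace the study of this curve by one inequality, Lemma~\ref{lem:key}. For $d<d'$, it says that an in-phase dimer between grounded walls has less energy than an out-of-phase dimer between insulating walls. Every quasiperiodic condition lies between these two wall conditions, so $\Re C_{12}^\alpha<0$ for all $\alpha$. The case $d>d'$ is the same chain seen from a shifted cell. Since the two comparison potentials do not depend on $\alpha$, the lemma needs no quasiperiodic layer potentials or special functions. It is also unaffected by the singular behaviour at $\alpha=0$, which is analysed in \cite{ABQU}.

The closest earlier argument is that of Ammari, Davies and Hiltunen \cite{dislocated}. For dilute, mirror-symmetric dimers, they combine the results of \cite{ADHY} with a shift of the cell and Dirichlet-energy descriptions of $C_{11}^\alpha\pm\Re C_{12}^\alpha$ to locate the edges of the band gap. We estimate the same two quantities, but separate them directly, without the results of \cite{ADHY} and without mirror symmetry. The quasiperiodic Dirichlet principle is also used in \cite{AQ}. Our other tools are known as well: the method of images, the Dirichlet and Thomson principles \cite{PS}, Dirichlet--Neumann bracketing \cite{RS}, and the Dirichlet-to-Neumann approach to subwavelength resonance \cite{FA,AK}. The link between the Zak phase and the parities of the modes goes back to \cite{Zak}. For one-dimensional media, where transfer matrices or explicit capacitance matrices are available, see \cite{LZ,ABCF,ALLS}.

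Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:chain} we prove the inequality, pass to the Helmholtz problem and compute the Zak phase (Theorem~\ref{thm:phase}). We include proofs of the mode approximation and the quantization in the form that we need, with one low-frequency estimate placed in Appendix~\ref{app}. Section~\ref{sec:nondilute}, which is not needed for the main theorem, proves the mirror-symmetric case of the conjecture in \cite[Remark 3.15]{ADHY} that diluteness is unnecessary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equilibrium potentials}\label{sec:equil}

Let $E\subset\R^3$ be a bounded domain of class $C^{1,s}$, $0<s<1$. There is a probability measure $\mu$ on $\p E$, with density in $L^2(\p E)$, whose potential
\[
\Phi(x)=\int\frac{\mathrm{d}\mu(y)}{4\pi|x-y|}
\]
is constant on $\overline E$. This classical fact follows from the invertibility of the free-space single layer potential $L^2(\p E)\to H^1(\p E)$ (see \cite{book}) and the maximum principle. The function $\Phi$ is bounded, lies in $H^1_{\mathrm{loc}}(\R^3)$ and satisfies $-\Delta\Phi=\mu$.

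\subsection{Quasiperiodic outgoing waves}

Fix a period $L>0$ and write $e_1=(1,0,0)$. The unit cell is $Y=[-L/2,L/2]\times\R^2$, and we call the two planes forming $\p Y$ its \emph{walls}. The Brillouin zone is the circle $Y^*=\R/\frac{2\pi}{L}\Z$, represented by $|\alpha|\le\pi/L$. A function is \emph{$\alpha$-quasiperiodic} if $f(x+Le_1)=e^{\iu\alpha L}f(x)$.

Let $(r,\vartheta)$ be polar coordinates in $(x_2,x_3)$. An $\alpha$-quasiperiodic solution of $\Delta u+\omega^2u=0$ is \emph{outgoing} if, for large $r$,
\begin{equation}\label{eq:rad}
u=\sum_{k\in\alpha+\frac{2\pi}{L}\Z}\ \sum_{l\in\Z}c_{kl}\,e^{\iu kx_1+\iu l\vartheta}K_{|l|}(\kappa_kr),
\qquad \kappa_k^2=k^2-\omega^2,\quad -\tfrac{3\pi}{4}<\arg\kappa_k\le\tfrac{\pi}{4}.
\end{equation}
Here $K_n$ is the modified Bessel function, and $K_{|l|}(\kappa_kr)$ is replaced by $r^{-|l|}$ if $\kappa_k=0$. For real $\omega$ this is the usual expansion in evanescent and outgoing waves, and the choice of root continues it to complex $\omega$. For $\omega=0$ it says that $u$ is bounded at infinity, and then $\nabla u=O(r^{-2})$.

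\subsection{The Zak phase}\label{sec:zak}

Let $D\subset Y$ be the region occupied by the resonators. Following \cite{ADHY}, we use the inner product $\langle f,g\rangle=\int_D\overline fg$. The Zak phase of a band $\alpha\mapsto\omega^\alpha$ is defined from a family of normalized Bloch modes $u^\alpha$ on that band by
\begin{equation}\label{eq:zak}
\varphi^z=\int_{Y^*}A(\alpha)\dx\alpha,\qquad A(\alpha)=\iu\langle u^\alpha,\p_\alpha u^\alpha\rangle .
\end{equation}
For this formula to have its intended meaning, the family is taken to be absolutely continuous from $Y^*$ to $L^2(D)$. Changing the phases of the modes changes $\varphi^z$ by a multiple of $2\pi$, so $\varphi^z$ is understood modulo $2\pi$. Remark~\ref{rmk:wilson} treats a version that requires no continuity.

\section{Periodic chains of dilute dimers}\label{sec:chain}

\subsection{Problem description}

Fix $0<d<L$ and put $d'=L-d$. We assume that $d\ne d'$ and set
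\[
\sigma=0\ \text{ if } d<d',\qquad \sigma=1\ \text{ if } d>d'.
\]
Let $B$ be a bounded domain of class $C^{1,s}$. For small $\epsilon>0$, the dilute dimer is $D=D_1\cup D_2$, where
\begin{equation}\label{eq:dilute}
D_2=\epsilon B+z,\qquad D_1=-D_2,\qquad z=\tfrac d2e_1.
\end{equation}
This includes the dilute geometries of \cite{ADHY}, where each resonator is also required to have a plane of symmetry. The crystal is $\C=\bigcup_{m\in\Z}(D+mLe_1)$. For a contrast $\delta>0$, a \emph{Bloch mode} at $(\alpha,\omega)$ is a non-zero $u\in H^1_{\mathrm{loc}}(\R^3)$ such that
\begin{equation}\label{eq:helm}
\begin{cases}
\Delta u+\omega^2u=0&\text{in }\R^3\setminus\p\C,\\
\p_\nu u|_-=\delta\,\p_\nu u|_+&\text{on }\p\C,\\
u\text{ is $\alpha$-quasiperiodic and outgoing.}
\end{cases}
\end{equation}
The normal $\nu$ points out of $\C$, and $+$ and $-$ denote exterior and interior traces. We take $\Re\omega\ge0$. We call the mode \emph{subwavelength} if $|\omega|\le\delta^{1/4}$, which covers the regime $\omega=O(\sqrt\delta)$ of \cite{ADHY}. As there, $\epsilon$ is fixed before $\delta$ is made small.

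The inversion $Pu(x)=u(-x)$ is unitary on $L^2(D)$ and maps modes at $(\alpha,\omega)$ to modes at $(-\alpha,\omega)$. The frequencies at $\alpha$ and $-\alpha$ are therefore the same, and bands are labelled accordingly, with $\omega^{-\alpha}=\omega^\alpha$.

\subsection{Quasiperiodic capacitance matrix}

Let $V_j^\alpha$ be the bounded $\alpha$-quasiperiodic function in $H^1_{\mathrm{loc}}(\R^3)$ that is harmonic outside $\overline\C$, equals $1$ on $D_j$ and vanishes on the other component of $D$. (Existence and uniqueness are the case $\omega=0$ of Lemma~\ref{lem:dtn}.) The capacitance matrix is the Hermitian matrix
\[
C_{ij}^\alpha=\int_Y\overline{\nabla V_i^\alpha}\cdot\nabla V_j^\alpha\dx x,\qquad i,j=1,2.
\]
Green's formula gives Dirichlet's principle: for $v\in\mathbb C^2$,
\begin{equation}\label{eq:dir}
v^*C^\alpha v=\min\Big\{\int_Y|\nabla f|^2:\ f\in H^1_{\mathrm{loc}}\text{ bounded and $\alpha$-quasiperiodic},\ f=v_i\text{ on }D_i\Big\}.
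\end{equation}
The map $f\mapsto\overline{Pf}$ exchanges $V_1^\alpha$ and $V_2^\alpha$, so $C_{11}^\alpha=C_{22}^\alpha$. When $C_{12}^\alpha\neq0$, the eigenvalues and eigenvectors are therefore
\begin{equation}\label{eq:eig}
\lambda_j^\alpha=C_{11}^\alpha+(-1)^j|C_{12}^\alpha|,\qquad
\Big((-1)^j\frac{C_{12}^\alpha}{|C_{12}^\alpha|},\ 1\Big),\qquad j=1,2.
\end{equation}
The spacings enter the proof only through the next lemma.

\begin{lem}\label{lem:key}
For each sufficiently small $\epsilon$ there are numbers $\Lambda_1,\Lambda_2$ such that, for all $\alpha\in Y^*$,
\begin{equation}\label{eq:key}
C_{11}^\alpha+\Re\big(e^{\iu\sigma\alpha L}C_{12}^\alpha\big)\le\Lambda_1<\Lambda_2\le C_{11}^\alpha-\Re\big(e^{\iu\sigma\alpha L}C_{12}^\alpha\big).
\end{equation}
\end{lem}

\begin{proof}
The shifted cell $Y+\frac L2e_1$ contains the pair $(D_2,D_1+Le_1)$. About its centre, this is a dimer of the form \eqref{eq:dilute} with spacing $d'$. The values $(\pm1,1)$ on this pair correspond in \eqref{eq:dir} to $v=(e^{-\iu\alpha L},\pm1)$, for which $v^*C^\alpha v=2C_{11}^\alpha\pm2\Re(e^{\iu\alpha L}C_{12}^\alpha)$. Hence it suffices to treat $d<d'$.

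\smallskip\noindent\emph{Step 1: two potentials.}
Let $\mu$ and $\Phi$ be as in Section~\ref{sec:equil}, with $E=D_2$. Successive reflections in the walls give the maps $\rho_mx=(mL+(-1)^mx_1,x_2,x_3)$. On $Y$, define
\[
w_\pm(x)=\sum_{m\in\Z}(\mp1)^m\big[\Phi(\rho_mx)\pm\Phi(-\rho_mx)\big].
\]
At infinity $\Phi(x)=(4\pi|x|)^{-1}+O(|x|^{-2})$, and this expansion can be differentiated. So each term of $w_-$, and each sum of two consecutive terms of $w_+$, is $O((m^2+r^2)^{-1})$, with $r$-derivative $O((m^2+r^2)^{-3/2})$. Thus both series converge locally uniformly, $w_\pm$ is bounded and $\p_rw_\pm=O(r^{-2})$.

The terms with $m\ne0$ are harmonic near $Y$, and $w_\pm(-x)=\pm w_\pm(x)$ because $\rho_m(-x)=-\rho_{-m}x$. On either wall the points $\rho_mx$ coincide in consecutive pairs, so $w_+=0$ and $\p_{x_1}w_-=0$ there. Green's formula on $Y\cap\{r<R\}$, with $R\to\infty$, gives
\begin{equation}\label{eq:green}
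\int_Y\nabla w_\pm\cdot\nabla f=\int\big(f(y)\pm f(-y)\big)\dx\mu(y)
\end{equation}
for every bounded $f\in H^1_{\mathrm{loc}}$, provided in the case of $w_+$ that $f$ vanishes on the walls.

\smallskip\noindent\emph{Step 2: their values on $D_2$.}
The distances from $\rho_mz$ to $z$ and to $-z$ are $|mL|$ and $|mL+d|$ for even $m$. For odd $m$ they are $|mL-d|$ and $|mL|$. Let $x\in\overline{D_2}$. In every term except the constant $\Phi(x)$, replace $x$ by $z$ and $\mu$ by the unit mass at $z$. The error in the $m$th term is $O(\epsilon/(1+m^2))$. Hence, uniformly on $\overline{D_2}$,
\[
w_\pm=\Phi|_{D_2}+\frac1{4\pi}\sum_{m\ne0}\frac{(-1)^m}{|mL|}\pm\frac{S}{4\pi}+O(\epsilon),
\qquad S=\sum_{m\in\Z}\frac{(-1)^m}{|mL+d|}.
\]
Pairing $m$ with $-m-1$ gives an alternating series with decreasing terms:
\[
S=(d'-d)\sum_{m\ge0}\frac{(-1)^m}{(mL+d)(mL+d')}>0.
\]
For small $\epsilon$ we conclude that
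\[
a_-:=\max_{\overline{D_2}}w_-\ <\ a_+:=\min_{\overline{D_2}}w_+.
\]

\smallskip\noindent\emph{Step 3: comparison.}
Let $V=V_2^\alpha-V_1^\alpha$. By \eqref{eq:green}, we have $\int_Y|\nabla w_-|^2\le2a_-$ and $\int_Y\nabla w_-\cdot\nabla V=2$. The Cauchy--Schwarz inequality shows that $a_->0$ and
\[
2(C_{11}^\alpha-\Re C_{12}^\alpha)=\int_Y|\nabla V|^2\ge\frac2{a_-}.
\]
The function $f=\min(w_+/a_+,1)$ equals $1$ on $D$. It vanishes on the walls, so it extends $\alpha$-quasiperiodically for every $\alpha$. By \eqref{eq:dir} and \eqref{eq:green},
\[
2(C_{11}^\alpha+\Re C_{12}^\alpha)\le\int_Y|\nabla f|^2=\frac1{a_+}\int_Y\nabla w_+\cdot\nabla f=\frac2{a_+}.
\]
Take $\Lambda_1=1/a_+$ and $\Lambda_2=1/a_-$.
\end{proof}

In particular, on the whole Brillouin zone,
\begin{equation}\label{eq:half}
\Re\big(e^{\iu\sigma\alpha L}C_{12}^\alpha\big)\le-\tfrac12(\Lambda_2-\Lambda_1)<0,
\qquad \lambda_1^\alpha\le\Lambda_1<\Lambda_2\le\lambda_2^\alpha .
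\end{equation}

\subsection{Bands, Bloch modes and the Zak phase}\label{sec:bands}

In this subsection $D$ is any fixed dimer with $D_1=-D_2$ that satisfies \eqref{eq:key}. For $u\in H^1(D)$, let $U$ be the $\alpha$-quasiperiodic outgoing solution of $\Delta U+\omega^2U=0$ outside $\overline\C$ with $U=u$ on $\p D$. Define
\[
N^{\alpha,\omega}(\phi,u)=-\int_{\p D}\overline\phi\,\p_\nu U,\qquad \phi\in H^1(D).
\]
If $\chi_i$ is the indicator function of $D_i$, then $N^{\alpha,0}(\chi_i,\chi_j)=C_{ij}^\alpha$. The following estimate holds for any resonator geometry and is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:dtn}
For small $|\omega|$ and all $\alpha$, the solution $U$ exists and is unique. The forms $N^{\alpha,\omega}$ are uniformly bounded on $H^1(D)$, and $\sup_\alpha\|N^{\alpha,\omega}-N^{\alpha,0}\|\to0$ as $\omega\to0$. They depend continuously on $\omega^2$ where $\Re(\omega^2)\ne\alpha^2$.
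\end{lem}

Below, $v_i$ denotes the mean of $u$ over $D_i$. Error terms refer to $\delta\to0$ and are uniform in $\alpha$ and in the mode.

\begin{prop}\label{prop:modes}
Let $\delta$ be small. A subwavelength mode $u$ is determined by $(\alpha,\omega)$ up to a scalar factor. It has $v_2\ne0$ and, for exactly one $j\in\{1,2\}$,
\begin{equation}\label{eq:modes}
\frac{|D_1|\,\omega^2}{\delta}=\lambda_j^\alpha+o(1),\qquad
\frac{v_1}{v_2}=(-1)^j\frac{C_{12}^\alpha}{|C_{12}^\alpha|}+o(1).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dtn}, problem \eqref{eq:helm} is equivalent to
\[
\int_D\big(\nabla\overline\phi\cdot\nabla u-\omega^2\overline\phi u\big)+\delta N^{\alpha,\omega}(\phi,u)=0\qquad\text{for all }\phi\in H^1(D).
\]
Write $u=v_1\chi_1+v_2\chi_2+\tilde u$, and first take $\phi$ with zero mean on each $D_i$. By the Poincar\'e inequality and the Lax--Milgram lemma, these equations determine $\tilde u$ as a linear function of $v=(v_1,v_2)$, with $\|\tilde u\|_{H^1(D)}=O(\delta|v|)$. The remaining equations, for $\phi=\chi_1,\chi_2$, then read
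\begin{equation}\label{eq:M}
Mv=\frac{|D_1|\,\omega^2}{\delta}\,v,\qquad M=M(\alpha,\omega,\delta)=C^\alpha+o(1).
\end{equation}
The Hermitian matrices $C^\alpha$ are uniformly bounded, and their eigenvalues are uniformly separated by \eqref{eq:half}. Hence $M$ has two simple eigenvalues, and its eigenpairs are within $o(1)$ of \eqref{eq:eig}.
\end{proof}

The index $j$ in \eqref{eq:modes} is the \emph{band} to which the mode belongs. By \eqref{eq:half}, the values of $\Re\omega$ on the two bands are separated by a gap, which recovers \cite[Theorem 3.11]{ADHY}. Also by \eqref{eq:half}, there is a constant $c>0$ such that, for small $\delta$, every mode on band $j$ satisfies
\begin{equation}\label{eq:sign}
(-1)^{j-1}\Re\big(e^{\iu\sigma\alpha L}\,v_1/v_2\big)\ge c.
\end{equation}

\begin{thm}\label{thm:phase}
Let $D$ be the dilute dimer \eqref{eq:dilute}. For sufficiently small $\epsilon$, and then sufficiently small $\delta$, the Zak phase \eqref{eq:zak} of band $j=1,2$ is
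\[
\varphi_j^z=\begin{cases}0&\text{if }d<d',\\ \pi&\text{if }d>d'.\end{cases}
\]
If the modes are chosen to have positive mean on $D_2$, this is an equality of real numbers.
\end{thm}

\begin{proof}
Since $v_2^\alpha\ne0$, we may change the phases of the modes $u^\alpha$ so that $v_2^\alpha>0$. Let $\beta(\alpha)$ be a continuous argument of $v_1^\alpha$ on $[0,\pi/L]$. By Proposition~\ref{prop:modes}, $Pu^\alpha$ is a unimodular multiple of $u^{-\alpha}$. Comparing means over $D_2$ gives
\[
Pu^\alpha=e^{\iu\beta(\alpha)}u^{-\alpha}.
\]
As $P$ is unitary, differentiating yields $A(\alpha)+A(-\alpha)=-\beta'(\alpha)$. Therefore
\[
\varphi_j^z=\beta(0)-\beta(\pi/L).
\]
At $\alpha=0$ and $\alpha=\pi/L$ we have $u^{-\alpha}=u^\alpha$, so $P^2=I$ forces $\beta\in\pi\Z$. The continuous function $\beta(\alpha)+\sigma\alpha L$ thus starts and ends in $\pi\Z$. By \eqref{eq:sign} its cosine never vanishes, so its two end values are equal. This says that $\beta(0)-\beta(\pi/L)=\sigma\pi$.
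\end{proof}

\begin{rmk}\label{rmk:parity}
At $\alpha=0$ and $\alpha=\pi/L$, every subwavelength mode satisfies $Pu=\pm u$ by Proposition~\ref{prop:modes}. By \eqref{eq:sign}, the sign on band $j$ is $(-1)^{j-1}$ at $\alpha=0$ and $(-1)^{j-1+\sigma}$ at $\alpha=\pi/L$. The exchange of parities at $\pi/L$ is the band inversion described in \cite{ADHY}.
\end{rmk}

\begin{rmk}\label{rmk:wilson}
Definition \eqref{eq:zak} presupposes, here as in \cite{ADHY}, a family that is continuous on all of $Y^*$, including at the light line $\Re\omega=|\alpha|$. We do not prove this continuity, and the result does not depend on it in the following sense. Take $0=\alpha_0<\dots<\alpha_n=\pi/L$ and put $\alpha_{-k}=-\alpha_k$. Choose any normalized modes $u_k$ on band $j$ at these points, with equal frequencies at $\pm\alpha_k$ and $u_{-n}=u_n$. The discrete Zak phase \cite{KV} is $-\arg W$, where
\[
W=\prod_{k=-n}^{n-1}\langle u_k,u_{k+1}\rangle .
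\]
This product does not depend on the phases of the modes, so we may take $u_{-k}=Pu_k$ for $0<k<n$. Remark~\ref{rmk:parity} then gives
\[
W=(-1)^\sigma\prod_{k=0}^{n-1}|\langle u_k,u_{k+1}\rangle|^2 .
\]
If $\beta_k$ is the argument of $v_1/v_2$ for $u_k$, then $|\langle u_k,u_{k+1}\rangle|=|\cos\frac12(\beta_{k+1}-\beta_k)|+o(1)$. By \eqref{eq:sign}, the angles $\beta_k+\sigma\alpha_kL$ lie in a fixed arc of length less than $\pi$. So $W\ne0$ for every mesh finer than a constant independent of $\delta$, and the discrete phase is exactly $\sigma\pi$ modulo $2\pi$.

Modes on both bands do exist away from the light line. Fix a small $\eta>0$, and suppose that $|D_1|\alpha^2/\delta$ is at distance more than $\eta$ from $\lambda_j^\alpha$. Regard the $j$th eigenvalue of $M$ as a function of $\lambda=|D_1|\omega^2/\delta$. For small $\delta$, it maps the disc $|\lambda-\lambda_j^\alpha|\le\eta$ continuously into itself, and Brouwer's theorem gives a solution of \eqref{eq:M}. For any fixed mesh and small $\delta$, this supplies every required mode except the one for $j=1$ and $\alpha=0$. There we can take $\omega=0$ and $u$ constant.
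\end{rmk}

\section{Non-dilute chains with mirror symmetry}\label{sec:nondilute}

With more symmetry, one reflection replaces the image series. The next theorem applies, for example, to any chain of disjoint equal closed balls centred on the axis.

\begin{thm}\label{thm:mirror}
Let $D_2\Subset(0,L/2)\times\R^2$ be a $C^{1,s}$ domain that is symmetric about the plane $x_1=d/2$, and let $D_1=-D_2$. Suppose that $D$ is also symmetric about the plane $x_1=0$, and that $d\ne d'$. Then \eqref{eq:key} holds. Consequently, for small $\delta$, the two bands are separated by a gap and have Zak phase $\sigma\pi$.
\end{thm}

\begin{proof}
Shifting the cell as before, we may assume that $d<L/2$. By uniqueness, the antiperiodic function $w=V_2^{\pi/L}-V_1^{\pi/L}$ is real and odd in $x_1$. Hence $w=0$ on the plane $x_1=0$, and $\p_{x_1}w=0$ on the walls. For $V=V_2^\alpha-V_1^\alpha$, Green's formula gives $\int_Y\nabla w\cdot\nabla(V-w)=0$. Therefore
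\[
2(C_{11}^\alpha-\Re C_{12}^\alpha)\ge\int_Y|\nabla w|^2=:2\Lambda_2.
\]
Let $f(x)=w(d-|x_1|,x_2,x_3)$ for $|x_1|<d$, and $f=0$ elsewhere in $Y$. This function is continuous, equals $1$ on $D$ and vanishes on the walls. By \eqref{eq:dir},
\[
2(C_{11}^\alpha+\Re C_{12}^\alpha)\le\int_Y|\nabla f|^2=\int_{|x_1|<d}|\nabla w|^2=:2\Lambda_1\le2\Lambda_2.
\]
If $\Lambda_1=\Lambda_2$, then $w$ is constant for $d<x_1<L/2$. By analyticity it is then constant on the unbounded component of $\R^3\setminus\overline\C$. This is impossible, since $w$ takes both values $\pm1$ on the boundary of that component. So \eqref{eq:key} holds and Section~\ref{sec:bands} applies.
\end{proof}

\section{Concluding remarks}

The non-degeneracy of the capacitance matrix, the band gap, band inversion and the value of the Zak phase all follow from the energy comparison \eqref{eq:key}. For dilute chains this comparison needs only inversion symmetry, and for the mirror-symmetric chains of Section~\ref{sec:nondilute} it needs no smallness. The conjecture of \cite[Remark 3.15]{ADHY} for non-dilute dimers without mirror symmetry is not settled here.

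\begin{thebibliography}{99}

\bibitem{ABCF} H.~Ammari, S.~Barandun, J.~Cao and F.~Feppon. Edge modes in subwavelength resonators in one dimension. \emph{Multiscale Model. Simul.}, 21(3):964--992, 2023.

\bibitem{ABQU} H.~Ammari, S.~Barandun, J.~Qiu and A.~Uhlmann. Long-range interactions and Anderson localisation for one-dimensional high-contrast resonator chain. arXiv:2607.04971.

\bibitem{survey} H.~Ammari, B.~Davies and E.~O. Hiltunen. Functional analytic methods for discrete approximations of subwavelength resonator systems. arXiv:2106.12301.

\bibitem{dislocated} H.~Ammari, B.~Davies and E.~O. Hiltunen. Robust edge modes in dislocated systems of subwavelength resonators. arXiv:2001.10455.

\bibitem{ADHY} H.~Ammari, B.~Davies, E.~O. Hiltunen and S.~Yu. Topologically protected edge modes in one-dimensional chains of subwavelength resonators. \emph{J. Math. Pures Appl.}, 144:17--49, 2020. arXiv:1906.10688.

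\bibitem{book} H.~Ammari, B.~Fitzpatrick, H.~Kang, M.~Ruiz, S.~Yu and H.~Zhang. \emph{Mathematical and Computational Methods in Photonics and Phononics}. American Mathematical Society, 2018.

\bibitem{AK} H.~Ammari and T.~Kosche. Nonlinear subwavelength resonances in three dimensions. arXiv:2410.21173.

\bibitem{ALLS} H.~Ammari, B.~Li, P.~Liu and Y.~Shao. Frequency-dependent capacitance matrix formulation for Fabry--P\'erot resonances. Part II: One-dimensional periodic media. arXiv:2610.18341.

\bibitem{AQ} H.~Ammari and J.~Qiu. Absence of absolutely continuous spectrum for one-dimensional capacitance operators with critical long-range interactions. arXiv:2610.09582.

\bibitem{FA} F.~Feppon and H.~Ammari. Subwavelength resonant acoustic scattering in fast time-modulated media. \emph{J. Math. Pures Appl.}, 187, 2024.

\bibitem{KV} R.~D. King-Smith and D.~Vanderbilt. Theory of polarization of crystalline solids. \emph{Phys. Rev. B}, 47:1651--1654, 1993.

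\bibitem{LZ} J.~Lin and H.~Zhang. Mathematical theory for topological photonic materials in one dimension. arXiv:2101.05966.

\bibitem{NIST} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert and C.~W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}. \emph{Isoperimetric Inequalities in Mathematical Physics}. Princeton University Press, 1951.

\bibitem{RS} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{SSH} W.~P. Su, J.~R. Schrieffer and A.~J. Heeger. Solitons in polyacetylene. \emph{Phys. Rev. Lett.}, 42:1698--1701, 1979.

\bibitem{Zak} J.~Zak. Berry's phase for energy bands in solids. \emph{Phys. Rev. Lett.}, 62:2747--2750, 1989.

\end{thebibliography}

\begin{appendices}
\section{Proof of Lemma \ref{lem:dtn}}\label{app}

We use the following facts from \cite[\S\S10.27--10.31]{NIST}. First,
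\[
K_{-1}=K_1,\qquad K_n'=-K_{n-1}-\frac n\zeta K_n,\qquad K_{n+1}=K_{n-1}+\frac{2n}\zeta K_n.
\]
Second, $K_0(\zeta)\sim-\log\zeta$ and $K_1(\zeta)\sim1/\zeta$ as $\zeta\to0$ with $|\arg\zeta|\le3\pi/4$.

Fix $R$ with $\overline D\subset\{r<R\}$. On $r=R$, condition \eqref{eq:rad} reads $-\p_rU=TU$, where $T$ multiplies $e^{\iu kx_1+\iu l\vartheta}$ by
\[
t_n(\kappa_k)=\frac{n+h_n(\kappa_kR)}{R},\qquad n=|l|,\qquad h_n(\zeta)=\frac{\zeta K_{n-1}(\zeta)}{K_n(\zeta)},\quad h_n(0)=0.
\]
We claim that, uniformly in $k\in\R$ and $n\ge0$,
\begin{equation}\label{eq:symbol}
0\le t_n(|k|)=O(1+|k|+n),\qquad t_n(\kappa_k)-t_n(|k|)=o(1)\,(1+|k|+n)\quad\text{as }\omega\to0.
\end{equation}
The number $Rt_n(|k|)$ is the minimum of
\[
q(y)=\int_R^\infty\big(|y'|^2+(k^2+n^2r^{-2})|y|^2\big)\,r\dx r\qquad\text{subject to }y(R)=1.
\]
The trial function $e^{-(1+|k|+n)(r-R)}$ gives the first estimate. For the second, let $\tau>0$ be small and $|\omega|\le\tau^2$.

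If $|k|>\tau$, then $\Re\kappa_k>0$, so the outgoing radial solution is the decaying one. The frequency adds to $q(y)$ the term $-\omega^2\int_R^\infty|y|^2r\dx r$, whose modulus is at most $\tau^2q(y)$. By the Lax--Milgram lemma, $t_n(\kappa_k)$ is well defined and equals $(1+O(\tau^2))\,t_n(|k|)$.

If $|k|\le\tau$, then $|\kappa_k|\le2\tau$, so it suffices to show that $\sup_n|h_n(\zeta)|\to0$ as $\zeta\to0$. The asymptotics of $K_0$ and $K_1$ give $h_0,h_1\to0$. The recurrence gives $h_{n+1}=\zeta^2/(2n+h_n)$. By induction, once $|\zeta|\le1$ and $|h_1|\le1$, every $h_n$ with $n\ge2$ is finite and at most $|\zeta|^2$ in modulus. This proves \eqref{eq:symbol}.

Let $\Omega=(Y\cap\{r<R\})\setminus\overline D$. On the $\alpha$-quasiperiodic functions in $H^1(\Omega)$, consider the form
\[
b^{\alpha,\omega}(f,g)=\int_\Omega\big(\nabla\overline f\cdot\nabla g-\omega^2\overline fg\big)+\int_{Y\cap\{r=R\}}\overline f\,Tg.
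\]
By \eqref{eq:symbol} and the trace theorem, applied to $e^{-\iu\alpha x_1}f$ and $e^{-\iu\alpha x_1}g$, these forms are uniformly bounded and $\sup_\alpha\|b^{\alpha,\omega}-b^{\alpha,0}\|\to0$. Moreover, $b^{\alpha,0}(f,f)\ge\int_\Omega|\nabla f|^2$. For small $|\omega|$, the Poincar\'e inequality therefore makes $b^{\alpha,\omega}$ coercive on the functions that vanish on $\p D$, uniformly in $\alpha$.

Extend $u$ and $\phi$ into $\Omega$ by a fixed bounded extension operator, with support near $\p D$. The Lax--Milgram lemma gives a unique $U$. The map $u\mapsto U\in H^1(\Omega)$ is bounded and converges in norm as $\omega\to0$, both uniformly in $\alpha$. The same then holds for $N^{\alpha,\omega}(\phi,u)=b^{\alpha,\omega}(\phi,U)$.

For the last assertion, fix $\alpha$ and a small $\tau<\pi/L$. For $|k|>\tau$, the perturbation argument above shows that $t_n(\kappa_k)/t_n(|k|)$ is Lipschitz in $\omega^2$, uniformly in $k$ and $n$. The only other possible value is $k=\alpha$. For it, the functions $h_n(\kappa_\alpha R)$ are continuous where $\Re(\omega^2)\ne\alpha^2$ and are bounded uniformly in $n$, so they are equicontinuous after division by $1+n$. Hence $b^{\alpha,\omega}$, and with it $N^{\alpha,\omega}$, is norm continuous there. \qed
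\end{appendices}

\end{document}
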